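\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\co}{\mathsf{c}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\ov}{\overline}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\TF}{TF}
\DeclareMathOperator{\BCon}{BCon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
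\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Smoothable moduli of sheaves of any rank on reduced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compactified Jacobians, moduli of vector bundles, reduced curves.}
\subjclass[2020]{14H60, 14H40, 14D23}

\begin{abstract}
Fava, Pagani and Viviani proved that a compactified Jacobian of a nodal curve is a limit of Jacobians along every one-parameter smoothing if and only if it is defined by a V-stability condition. We extend this classification to torsion-free sheaves of any rank on smoothable reduced curves with arbitrary singularities, and we show that one smoothing suffices. In rank at least two we assume that the characteristic is zero and that no component of the curve is rational. An example shows that the second assumption cannot be dropped.
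\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The semistable vector bundles of given rank and degree on a smooth projective curve have a projective moduli space, which in rank one is the Jacobian. We study the following

\smallskip
\textbf{Question:} When the curve degenerates to a reduced curve $X$, which collections of torsion-free sheaves on $X$ can serve as the limit of this moduli space?
\smallskip

Let $X$ be a connected reduced projective curve over $k=\ov k$, with irreducible components $\{X_v\}_{v\in V}$. Fix integers $r\geq 1$ and $\chi$, and let $\TF_X$ be the stack of torsion-free sheaves of Euler characteristic $\chi$ and of rank $r$ on each component. We call \textbf{compactified moduli stack} a nonempty open substack $\U\subset\TF_X$ that has a proper good moduli space. For $r=1$ these are the compactified Jacobian stacks of \cite{FPV1,FPV2}. A \emph{smoothing} of $X$ is a flat projective family $\X\to\Delta=\Spec k[[t]]$ with special fiber $X$ and smooth generic fiber. The surface $\X$ may be singular.

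For $r=1$ and $X$ nodal, Fava--Pagani--Viviani \cite[Thm.~A]{FPV2} proved that $\U$ is a limit along \emph{every} smoothing if and only if it is defined by a V-stability condition. The fine case is due to Pagani--Tommasi \cite{PT24} and Viviani \cite{Viv}, and the result is applied to the universal Jacobian in \cite{FPV3}. Some connected compactified Jacobians are not limits \cite{PT23}. The paper \cite{FPV2} asks whether the classification extends to other singularities, and whether one regular smoothing is enough. In higher rank, limits are provided by the sheaves that are semistable for a polarization \cite{Ses,Sim}. On a smooth curve of genus at least two, Fernandez Herrero--Wei{\ss}mann--Zhang \cite{FWZ} proved that the semistable locus is the only nonempty open substack with a universally closed adequate moduli space.

\subsection*{The results}
Our definition of V-stability is obtained from the one in \cite{FPV1} by replacing subcurves with multiranks. Set $\br=(r,\dots,r)\in\ZZ^V$. For $m\in\ZZ^V$ with $0\leq m\leq\br$, put $m^\co=\br-m$, and call $m$ \emph{connected} if its support $\bigcup_{m_v>0}X_v$ is nonempty and connected. Let $\BCon_r(X)$ be the set of \emph{biconnected} $m$, those for which $m$ and $m^\co$ are both connected. A \textbf{V-stability condition} of rank $r$ and characteristic $\chi$ is a function $\s:\BCon_r(X)\to\ZZ$ with the following properties.
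\begin{enumerate}
\item[(V1)] $\s_m+\s_{m^\co}-\chi\in\{0,1\}$. We call $m$ \emph{degenerate} when the value is $0$.
\item[(V2)] If $m_1,m_2,m_3\in\BCon_r(X)$ have sum $\br$, then the number of indices $i$ with $m_i$ degenerate is $0$, $1$ or $3$, and accordingly $\sum_i\s_{m_i}-\chi$ lies in $\{1,2\}$, $\{1\}$ or $\{0\}$.
\end{enumerate}
Writing $\rk Q\in \ZZ^V$ for the multirank of a sheaf $Q$, we define the stack of \emph{$\s$-semistable} sheaves as
$$\U_X(\s):=\{E\in\TF_X:\ \chi(Q)\geq\s_{\rk Q}\text{ for every quotient $Q$ of $E$ with }\rk Q\in\BCon_r(X)\}.$$
For example, every $\psi\in\RR^V$ with $\psi\cdot\br=\chi$ gives a \emph{classical} condition $\s(\psi)_m=\lceil\psi\cdot m\rceil$.

\begin{theoremalpha}\label{ThmA}
Let $X$ be a connected reduced curve that admits a smoothing. Assume that
\begin{equation}\tag{$*$}\label{E:star}
\text{either $r=1$, or $\operatorname{char}k=0$ and every $X_v$ has positive geometric genus.}
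\end{equation}
For a compactified moduli stack $\U\subset\TF_X$ the following are equivalent.
\begin{enumerate}
\item $\U=\U_X(\s)$ for some V-stability condition $\s$.
\item $\U$ is \emph{smoothable}: for every smoothing $\X/\Delta$, the union of $\U$ with the stack of semistable bundles on the generic fiber is open in $\TF_{\X/\Delta}$ and has a good moduli space proper over $\Delta$.
\item For at least one smoothing $\X/\Delta$, the stack $\U$ is the special fiber of an open substack of $\TF_{\X/\Delta}$ with a separated good moduli space.
\end{enumerate}
Moreover, $\s\mapsto\U_X(\s)$ is a bijection from V-stability conditions to smoothable compactified moduli stacks.
\end{theoremalpha}

The case $r=1$ contains \cite[Thm.~A]{FPV2} and answers both questions recalled above. One would like to have Theorem~\ref{ThmA} in every rank with no condition on the components. That statement is false, already for nodal curves.

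\begin{theoremalpha}\label{ThmB}
Let $\operatorname{char}k=0$. There is a stable curve $X$ with exactly two rational components, and a smoothable compactified moduli stack of rank $2$ on $X$ which is not of the form $\U_X(\s)$.
\end{theoremalpha}

The main point is the implication (3)$\Rightarrow$(1) of Theorem~\ref{ThmA}. The proof in \cite{FPV2} counts the orbits of the generalized Jacobian in $\U$, and in our setting there may be infinitely many. We proceed instead in three steps.

First, we describe the stalks of a sheaf at the singular points by a point in a product of Grassmannians, and take the rest of the sheaf to be general. We prove that $\U$ then induces a complete quotient problem for a \emph{torus} (Proposition~\ref{P:complete}). The genus assumption is used only here.

Second, following Bia{\l}ynicki-Birula--Sommese \cite{BBS} (see also \cite{HZ}), we intersect the open set defined by $\U$ with limits of generic torus orbits. The stalks of sheaves are the fixed points of a unipotent group, so a theorem of Horrocks \cite{Hor} implies that the number of connected components of the intersection is the same for all limits made of sheaves (Proposition~\ref{P:conserve}). Thus we never need to describe the modules over the singularities.

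Third, we compare two such limits. One comes from the smoothing, and shows that the number is one. The other is broken along a wall, and yields the V-stability condition.

\subsection*{Open questions}
\begin{enumerate}
\item Does Theorem~\ref{ThmA} hold for $r\geq2$ if all rational components are singular? Those in Theorem~\ref{ThmB} are smooth.
\item Does it hold for $r\geq 2$ in positive characteristic, with adequate moduli spaces?
\end{enumerate}

\subsection*{Outline of the paper}
Section~\ref{Sec:V} treats V-stability conditions and their semistable sheaves. In Section~\ref{Sec:stacks} we show that $\U_X(\s)$ is smoothable and study filtrations in an arbitrary compactified moduli stack. Section~\ref{Sec:torus} contains the first two steps above. Section~\ref{Sec:class} contains the third, and the proof of Theorem~\ref{ThmA}. Section~\ref{Sec:ex} gives examples and proves Theorem~\ref{ThmB}.

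\section{V-stability conditions in any rank}\label{Sec:V}

This section does not use \eqref{E:star}.

\subsection{Signs of classes}
A \emph{class} is a pair $w=(m,a)$ with $0\leq m\leq\br$ and $a\in\ZZ$. It is (bi)connected if $m$ is. The class of a sheaf $F$ is $(\rk F,\chi(F))$, and $\bv:=(\br,\chi)$. The \emph{components} of a multirank, or of a torsion-free sheaf, are its restrictions to the connected components of its support. Since $X$ is connected, if $m$ is connected then the components $n_1,\dots,n_l$ of $m^\co$ are biconnected.

Let $\s$ satisfy (V1). We extend it to connected $m$ by
\begin{equation}\label{E:ext}
\s_m:=\chi-\sum_j\big(\chi-\s_{n_j^\co}\big),
\end{equation}
and to all $m$ by summing over components. In particular $\s_0=0$ and $\s_\br=\chi$. For $w=(m,a)$ put $\delta(w):=a-\s_m$. A connected class $w$ is called
$$\text{\emph{negative} if }\delta(w)<0\leq\delta(\bv-w),\quad\text{\emph{positive} if }\delta(\bv-w)<0\leq\delta(w),\quad\text{\emph{null} if }\delta(w)=\delta(\bv-w)=0.$$
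By (V1), a biconnected class is of exactly one of these kinds. A decomposition of $\bv$ as a sum of connected classes is \emph{balanced} if all its members are null, or if it has both a negative and a positive member.

\begin{lemma}\label{L:balanced}
Condition \textup{(V2)} holds if and only if every decomposition of $\bv$ into three biconnected classes is balanced. In that case every decomposition of $\bv$ into connected classes is balanced.
\end{lemma}

\begin{proof}
Given $m_1,m_2,m_3$ as in (V2), let $\epsilon$ be the number of nondegenerate ones and $e=\sum\s_{m_i}-\chi$. Then (V2) says that $e=\epsilon=0$ or $0<e<\epsilon$. An unbalanced decomposition with these multiranks and no negative member exists exactly when $e<0$ or $e=0<\epsilon$. One with no positive member exists exactly when $e>\epsilon$ or $e=\epsilon>0$. This proves the first assertion.

Let $\bv=\sum w_i$ with $w_i$ connected, and let $G$ be the connected graph in which $i$ and $j$ are joined when the supports of $w_i$ and $w_j$ meet. We may assume that $G$ has at least two vertices.

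Suppose first that $G$ has no cut vertex, so that all $w_i$ are biconnected. We use induction on the number of vertices, the cases of two and three being known. Fix $i$. It has a neighbor $j$ which is not a cut vertex of $G-i$, since it is joined to such a vertex in each end block of $G-i$. Then $(w_i,w_j,\bv-w_i-w_j)$ is a biconnected triple, and merging $w_i$ with $w_j$ gives a graph without cut vertices. If no member is negative, then $w_i+w_j$ is not negative, because the triple is balanced. By induction, $w_i+w_j$ and the remaining members are null. Using the triple again, $w_i$ and $w_j$ are null. The case with no positive member is symmetric.

In general, let $B$ be a block of $G$, that is, a maximal connected subgraph without cut vertices. For $i\in B$, let $w_{i,B}$ be the sum of the $w_j$ over the connected component of $i$ in $G$ minus the edges of $B$. The decomposition $\bv=\sum_{i\in B}w_{i,B}$ has graph $B$, so it is balanced. By \eqref{E:ext},
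$$\delta(w_i)=\sum_{B\ni i}\delta(w_{i,B}),\qquad\delta(\bv-w_i)=\sum_{B\ni i}\delta(\bv-w_{i,B}).$$
If all $w_{i,B}$ are null, so are all $w_i$. Otherwise some $w_{i,B}$ is negative. Then either $w_i$ is negative, or $w_{i,B'}$ is positive for some $B'\neq B$. In the second case $w_{i',B'}$ is negative for some $i'\neq i$, and we repeat. This is a walk without backtracking in the finite tree of blocks, so it ends at a negative member. Symmetrically, there is a positive member.
\end{proof}

\begin{lemma}\label{L:uniform}
If $\s$ is a V-stability condition, then $\s_{(j,\dots,j)}=\lceil j\chi/r\rceil$ for $0\leq j\leq r$.
\end{lemma}

\begin{proof}
Write $s_j=\s_{(j,\dots,j)}$ and extend to $j\in\ZZ$ by $s_{j+r}=s_j+\chi$. We have $s_i+s_j-s_{i+j}\in\{0,1\}$ for all $i,j$. It suffices to check this for $0<i,j<r$. For $i+j=r$ it is (V1). Otherwise it follows from (V1) and from (V2) applied to $(i,j,r-i-j)$ or to $(r-i,r-j,i+j-r)$. Hence $0\leq rs_j-s_{rj}\leq r-1$, and $s_{rj}=j\chi$.
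\end{proof}

\subsection{Semistable sheaves}
Fix a V-stability condition $\s$. A nonzero torsion-free sheaf $P$ with $\rk P\leq\br$ is \emph{destabilizing} if $\delta(F)<0$ for every nonzero subsheaf $F\subset P$.

\begin{lemma}\label{L:destab}
\noindent
\begin{enumerate}[(i)]
\item For a coherent sheaf $E$ of class $\bv$, the following are equivalent: $E$ is semistable; $\delta(Q)\geq0$ for all quotients $Q$ of $E$; there is no nonzero map from $E$ to a destabilizing sheaf.
\item A nonzero sheaf of multirank $\leq\br$ that has a filtration with destabilizing quotients is destabilizing.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $E$ be semistable. To prove $\delta(Q)\geq0$ we may take $Q$ torsion-free and connected. A component of the kernel of $E\to Q$, of multirank $n_j$, has Euler characteristic at most $\chi-\s_{n_j^\co}$. So \eqref{E:ext} gives $\delta(Q)\geq0$. The second condition clearly implies the third.

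If $E$ is not semistable, it has a torsion-free quotient of negative class; when $E$ has torsion, take $E$ modulo torsion. Choose such a quotient $P$ of minimal multirank $m$. We show that $P$ is destabilizing. It suffices to consider a connected saturated subsheaf $F\subsetneq P$. Let $h=\chi-\chi(P)-\s_{m^\co}\geq0$. Then $\bv$ is the sum of $w=(\rk F,\chi(F)+h)$, the classes of the components of $P/F$, and the classes $(n_j,\s_{n_j})$, where the $n_j$ are the components of $m^\co$. Only $w$ can be negative. By Lemma~\ref{L:balanced}, either $w$ is negative or all members are null. In the latter case the $n_j$ are degenerate, so $\s_m+\s_{m^\co}=\chi$ and $h=-\delta(P)>0$. In both cases $\delta(F)<0$.

(ii) Subsheaves inherit such a filtration. So it suffices to prove $\delta(F)<0$ when $F$ is connected, of multirank $m$, and is filtered by connected sheaves with $\delta<0$. Suppose $\delta(F)\geq0$. Lower the Euler characteristic in the class of one piece by $\delta(F)$, and adjoin the classes $(n_j,\chi-\s_{n_j^\co})$ for the components $n_j$ of $m^\co$. We get a decomposition of $\bv$ with no positive member and with some member that is not null. This contradicts Lemma~\ref{L:balanced}.
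\end{proof}

\begin{corollary}\label{C:ss}
\noindent
\begin{enumerate}[(i)]
\item A sheaf of class $\bv$ which is a quotient or a subsheaf of a finite direct sum of semistable sheaves is semistable.
\item If $E$ is semistable and $F\subset E$ has biconnected null class, then $F\oplus E/F$ is semistable.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By Lemma~\ref{L:destab}(i), a sheaf of class $\bv$ is semistable as soon as it receives a map with finite cokernel from a sum of semistable sheaves. The case of a subsheaf follows by applying $\cHom(-,\omega_X)$. This duality on torsion-free sheaves exchanges $\s$-semistability with semistability for the V-stability condition $m\mapsto\s_{m^\co}-\chi$ of characteristic $-\chi$.

(ii) Otherwise $F$ has a connected destabilizing quotient $P$. The classes of $P$, of $E/F$ and of the components $F_j$ of $\ker(F\to P)$ add up to $\bv$. Here $\delta(P)<0$, the class of $E/F$ is null, and $\delta(E/F_j)\geq0$. So the decomposition is not balanced, a contradiction.
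\end{proof}

\section{Compactified moduli stacks}\label{Sec:stacks}

\subsection{Valuative criteria}
Throughout, $R=\Bbbk[[t]]$ for an algebraically closed field $\Bbbk\supset k$, and $K$ is its fraction field. We consider $X\times\Spec R$, or a base change of a smoothing to $R$. A \emph{model} of a sheaf $E_K$ on the generic fiber is an $R$-flat coherent extension $\E$, viewed as a subsheaf of the push-forward of $E_K$. Its \emph{reduction} is $\E/t\E$. Among models with torsion-free reduction, inclusions can be checked at the generic points $\eta_v$ of $X$.

For two models $\E,\E'$ of the same sheaf, the images of the $\E\cap t^j\E'$ form a finite filtration of $\E/t\E$. Let $\gr(\E,\E')$ be its graded sheaf. Exchanging $\E$ and $\E'$ gives the same graded pieces in the opposite order.

For an open substack $\mathcal V$ of $\TF_X$ or of $\TF_{\X/\Delta}$, a \emph{$\mathcal V$-model} is a model whose reduction lies in $\mathcal V$. Consider the following conditions, for all $R$.
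\begin{enumerate}
\item[(S)] If $\E,\E'$ are $\mathcal V$-models of the same sheaf, then $\gr(\E,\E')\in\mathcal V$.
\item[($\Theta$)] If a $\mathcal V$-model has a filtration with $R$-flat quotients whose generic graded sheaf lies in $\mathcal V$, then the special graded sheaf lies in $\mathcal V$.
\item[(E)] Every $E_K\in\mathcal V$ has a $\mathcal V$-model after a finite extension of $R$.
\end{enumerate}
The first two are S-completeness and $\Theta$-reductivity for open substacks of the stack of coherent sheaves \cite[\S7]{AHLH}.

\begin{fact}[{\cite[Thm.~A, \S3, Thm.~A.8]{AHLH}}]\label{F:AHLH}
If $\mathcal V$ has a separated good moduli space, it satisfies \textup{(S)} and \textup{($\Theta$)}. If this space is proper over the base, $\mathcal V$ is of finite type and also satisfies \textup{(E)}. Conversely, in characteristic zero, a $\mathcal V$ of finite type that satisfies the three conditions has a good moduli space proper over the base.
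\end{fact}

\subsection{The stack of a V-stability condition}
For $r=1$ the next result is contained in \cite[Thm.~A]{FPV1}, which adapts the method of Langton \cite{Lan} and Esteves \cite{Est}. Our proof of (E) is another variant of Langton's argument.

\begin{theorem}\label{T:exist}
Suppose $r=1$ or $\operatorname{char}k=0$, and that $X$ has a smoothing. For every V-stability condition $\s$, the stack $\U_X(\s)$ is a smoothable compactified moduli stack.
\end{theorem}

\begin{proof}
We may assume $\operatorname{char}k=0$. Given a smoothing, let $\U_\X(\s)$ be the union of $\U_X(\s)$ with the semistable bundles on the generic fiber. In a family of finite type, the quotients that violate semistability have finitely many classes. So $\U_\X(\s)$ is open, by properness of Quot schemes and Lemma~\ref{L:uniform}. The quotients of its members have Euler characteristic bounded below. By Serre duality this bounds their regularity, so $\U_\X(\s)$ is of finite type.

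We verify the conditions of Fact~\ref{F:AHLH}. They are classical over the generic point of $\Delta$, so we assume that the special fiber over $R$ is $X_\Bbbk$. Note that (E) also shows that $\U_X(\s)\neq\emptyset$ whenever the generic fiber carries a semistable bundle. This is so under \eqref{E:star}, and more generally in positive genus; in the remaining case the statement is to be read as allowing the empty stack.

\underline{(E).} Let $\E$ be any model of a semistable $E_K$. Consider the sheaves killed by a power of $t$ that are iterated extensions of destabilizing sheaves. They are pure, and they are closed under subsheaves and extensions. So $\E/t^j\E$ has a largest quotient $M_j$ of this kind. If $M_{j+1}=M_j$, then the reduction of $\ker(\E\to M_j)$ has no destabilizing quotient, and we are done.

Suppose this never happens. Then $t^{j-1}M_j\neq0$ for all $j\geq 1$. For $0\leq i<j$ put
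$$Q_{ij}=t^iM_j/t^{i+1}M_j,\qquad F_{ij}=\ker(t^{i+1}|M_j)/\ker(t^i|M_j).$$
These two sheaves have the same multirank. The $Q_{ij}$ are successive quotients of $\E/t\E$, so $\delta(Q_{ij})\geq-c$ for a constant $c>0$. The $F_{ij}$ are nonzero and embed in $M_j$, so $\delta(F_{ij})<0$ by Lemma~\ref{L:destab}(ii). Hence $\sum_i\delta(Q_{ij})=\sum_i\delta(F_{ij})\leq-j$, and at least $j/c$ of the $Q_{ij}$ have $\delta<0$.

The classes of these lie in a finite set. So there is a class $w$ with $\delta(w)<0$ which, for every $l$, occurs at least $l$ times among the $Q_{ij}$ for some $j$. Between two occurrences the surjections $Q_{ij}\to Q_{i+1,j}$ are isomorphisms. Therefore some $t^iM_j/t^{i+l}M_j$ is a quotient of $\E/t^l\E$, flat over $R/t^l$, with reduction of class $w$. The proper $R$-scheme of quotients of class $w$ thus has points over every $R/t^l$, so its generic fiber is nonempty. This contradicts the semistability of $E_K$, by Lemma~\ref{L:destab}(i) or Lemma~\ref{L:uniform}.

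\underline{(S).} The reduction of $\E\cap t^j\E'$ embeds in the sum of the reductions of $\E$ and $t^j\E'$, so it is semistable by Corollary~\ref{C:ss}(i). The sheaf $\gr(\E,\E')$ is a quotient of a finite sum of these reductions, so it is semistable too.

\underline{($\Theta$).} Let $F_1\subset F_2\subset\cdots$ be the filtration of the special fiber. Take a model of the generic graded sheaf with semistable reduction, and let $G_i$ be the reduction of its image in the $i$-th summand. We apply Corollary~\ref{C:ss}(i) three times. Each $G_i$ is a quotient of a semistable sheaf, so $\bigoplus G_i$ is semistable. Then $F_i\oplus\bigoplus_{j>i}G_j$ is semistable, being a subsheaf of a sum of two semistable sheaves. So each $F_i/F_{i-1}$ is a quotient of a semistable sheaf, and $\bigoplus F_i/F_{i-1}$ is semistable.
\end{proof}

\subsection{Admissible filtrations}
From here until the end of Section~\ref{Sec:class}, $\U$ is a compactified moduli stack. We fix $\kappa$ such that $\chi(F)\leq\kappa$ for all subsheaves $F$ of members of $\U$.

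A filtration of a sheaf is \emph{admissible} if its graded sheaf lies in $\U$. In particular $F\subset E$ is admissible if $F\oplus E/F\in\U$, and then $F$ is saturated. Since $\U$ is open, a sheaf with an admissible filtration lies in $\U$, and every coarser filtration is admissible.

\begin{lemma}\label{L:adm}
\noindent
\begin{enumerate}[(i)]
\item In a family of pairs $F\subset E$ with $E\in\U$ and $E/F$ flat over a noetherian base, admissibility is an open and closed condition.
\item The intersection of two $\U$-models of a sheaf is a $\U$-model. This also holds on base changes of a smoothing as in Theorem~\ref{ThmA}(3).
\item If $E\in\U$ and $A\subset F\subset E$ with $E/F\cong A$, then this filtration is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from openness and ($\Theta$). For (ii), the filtration defining $\gr(\E,\E\cap\E')$ is coarser than the one defining $\gr(\E,\E')$, so it is admissible by (S). The reduction of $\E\cap\E'$ has a filtration with the same graded sheaf. For (iii), let $\phi$ be the composite $E\to E/F\cong A\subset E$, so that $\phi^2=0$. Apply (S) to $\E=E\otimes R$ and $\E'=(1+\phi/t)\E$. The resulting filtration of $E$ is $A\subset F\subset E$.
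\end{proof}

The next result extends (iii) to twisted maps. The use of properness to produce a map from a quotient to a subsheaf also appears in \cite{FWZ}.

\begin{proposition}\label{P:twist}
Let $E\in\U$ and $A\subset F\subset E$. Let $z,z'$ be smooth points of $X$ on the same component, and let $\phi:E/F\to A(z-z')$ be a map. Then the kernel of $E\to\operatorname{Im}\phi$ is admissible.
\end{proposition}

\begin{proof}
Enlarging $F$ and shrinking $A$, we may assume that $\phi$ is an isomorphism. Put $Q=E/F$, and let $\ov A\subset F$ be the saturation of $A$ in $E$. Choose a complement to the fiber of $\ov A$ in the fiber of $E$ at $z'$. The sections of $E$ with value in this complement form an extension of $E/\ov A$ by $\ov A(-z')$. Push it out along $\ov A(-z')\to\ov A(u-z')$, where $u$ varies among the smooth points of $X$ on the given component. We obtain a flat family of filtered sheaves
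$$A(u-z')\subset F_u\subset E_u,\qquad E_u/F_u=Q,$$
over an irreducible curve, equal to the given one at $u=z'$. So its generic member lies in $\U$.

Let $R$ be a finite extension of the completed local ring at $u=z$ over which the generic member has a $\U$-model. Let $A_0\subset F_0\subset E_0$ be the flat limit of the filtration in this model. By Lemma~\ref{L:adm}(i) it suffices to prove that $F_0$ is admissible.

The line bundle $\O(z-u)$ is trivial on the special fiber. Twisting by it, we see that $A_0$ is the reduction of a model of $Q\otimes K$. So is $E_0/F_0$. Hence $A_0$ and $E_0/F_0$ have filtrations with the same pieces $J_1,\dots,J_l$, where $J_1$ is a subsheaf of $A_0$ and a quotient of $E_0/F_0$, and so on inwards. By Lemma~\ref{L:adm}(iii), splitting off the two copies of $J_1$ from $E_0$ gives a sheaf in $\U$. We then split off the two copies of $J_2$, and continue. Thus a refinement of $F_0\subset E_0$ is admissible.
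\end{proof}

\section{Reduction to a torus action}\label{Sec:torus}

In this section and the next we assume \eqref{E:star}.

\subsection{The parameter space}\label{Sub:param}
Fix a decomposition $\bv=w_1+\dots+w_p$ into $p\leq3$ connected classes $w_i=(m_i,\chi_i)$. From now on a \emph{block} is a pair $b=(v,i)$ with $r_b:=(m_i)_v>0$. Let $\sB$ be the set of blocks and $\sB_i$ the set of those with second index $i$. For each $v$ we write $k^r=\bigoplus_ik^{r_{(v,i)}}$. Choose integers $c_b$ with $\sum_{b\in\sB_i}c_b=\chi_i$, and let $T=\mathbb G_m^{\sB}$.

\subsubsection*{Stalks}
We describe sheaves by subspaces, in the manner of \cite{Rego,Bho}. Let $\nu:C=\coprod C_v\to X$ be the normalization. Let $\Sigma$ be the set of singular points of $X$, or any one point if $X$ is smooth, and let $D$ be the reduced divisor $\nu^{-1}(\Sigma)$. For an integer $n\geq 1$, to be taken large, put
$$H:=H^0\big(\O_C(nD)/\O_C(-nD)\big)^{\oplus r}=\bigoplus_{x\in\Sigma,\ b\in\sB}H_{x,b}.$$
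Each nonzero $H_{x,b}$ has even dimension, at least $2n$. For $I\subset\sB$ we write $H_{x,I}$, $H_x$ and $H_I$ for the evident partial sums, and $\pr_I$ for the projection to $H_I$.

Let $\sY$ be the product of Grassmannians that parametrizes the subspaces $W=\bigoplus W_x$ with $W_x\subset H_x$ of half dimension. The torus $T$ acts on $H$ by scaling the blocks. The image $N$ of $\prod_x(1+\mathfrak m_{X,x})$ in $\GL(H)$ is a connected unipotent group commuting with $T$. Its fixed locus $\sY^N$, taken reduced, consists of the $W$ that are $\O_X$-submodules.

A \emph{framing} of a bundle on $C$ is a trivialization over $2nD$. For a framed bundle $G$ of rank $r$ and $W\in\sY^N$, let $E(G,W)\subset\nu_*G(nD)$ be the preimage of $W$. It is torsion-free, with Euler characteristic $\chi(G)$.

\subsubsection*{Bundles}
For each $v$ that carries at least two blocks, arrange them in an oriented cycle. Let $\AA$ be the affine space with one coordinate for each arrow $b'\to b$, which $\lambda\in T$ multiplies by $\lambda_b/\lambda_{b'}$. For $\alpha\in\AA$ and blocks $b\neq b'$ over the same $v$, let $\alpha_{bb'}$ be the product of the coordinates along the shortest oriented path from $b'$ to $b$. Put $\alpha_{bb}=1$. Let $\tau(\alpha)$ be the tuple of the products around the cycles; it is $T$-invariant.

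For each $v$, the invertible matrices whose $(b,b')$ entry vanishes whenever $\alpha_{bb'}=0$ form a subgroup of $\GL_r$ containing $\prod_b\GL_{r_b}$. An \emph{$\alpha$-bundle} is a bundle $G$ on $C$ with this structure group on each $C_v$, together with a compatible framing. Let $\p\subset\mathcal End(G)$ be its adjoint bundle. The stack of $\alpha$-bundles is smooth, with tangent space $H^1(\p(-2nD))$.

We need a family of $\alpha$-bundles that depends equivariantly on $\alpha$. Take framed bundles $G_b$ on $C_v$, of rank $r_b$ and Euler characteristic $c_b$, varying in versal families over smooth irreducible affine varieties. Cover $C$ by an affine open set $C'\supset D$ and by $C''=C\setminus D$. For $b\neq b'$ over the same $v$, let $h_{bb'}$ vary in a finite-dimensional space of sections of $\cHom(G_{b'},G_b)$ over $C'\cap C''$, defined over the parameter varieties and large enough to span $H^1(\cHom(G_{b'},G_b)(-2nD))$. Let $\Xi$ be the smooth irreducible variety of all data $\xi=(G_b,h_{bb'})$.

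Define $G_{\alpha,\xi}$ by regluing $\bigoplus G_b$ over $C'\cap C''$ with $g^-g^+$, where $g^-$ and $g^+$ are the lower and upper unitriangular block matrices with entries $\alpha_{bb'}h_{bb'}$. This is an $\alpha$-bundle, identified with $\bigoplus G_b$ over $C'$. At $h=0$ the Kodaira--Spencer map is surjective. Hence:
\begin{equation}\label{E:versal}
\text{for each $\alpha$, the map from $\Xi$ to the stack of $\alpha$-bundles is generically smooth.}
\end{equation}

\begin{definition}
Let $\sS=\sY\times\AA$, with $N$ acting trivially on $\AA$. For $y=(W,\alpha)\in\sS^N$ put $E(y,\xi)=E(G_{\alpha,\xi},W)$. Let $\sU\subset\sS^N$ be the set of $y$ such that $E(y,\xi)\in\U$ for general $\xi$.
\end{definition}

The set $\sU$ is open in $\sS^N$, since it is the projection of an open subset of $\sS^N\times\Xi$. It is $T$-invariant, since scaling the blocks by $\lambda$ gives an isomorphism $E(y,\xi)\cong E(\lambda y,\xi)$.

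Say that $I\subset\sB$ is \emph{closed} at $y=(W,\alpha)$ if all arrows leaving $I$ have coordinate zero. If moreover $y\in\sS^N$, the blocks in $I$ span a subbundle of $G_{\alpha,\xi}$. This defines a saturated subsheaf $F_I\subset E(y,\xi)$ with Euler characteristic
\begin{equation}\label{E:chiI}
\chi_I(W):=\sum_{b\in I}c_b+\dim(W\cap H_I)-\tfrac12\dim H_I.
\end{equation}
We will use two kinds of closed $T\times N$-invariant subsets of $\sS$.
\begin{itemize}
\item $\sF$ is the set of points at which some $I$ is closed and $\chi_I(W)>\kappa$. It is disjoint from $\sU$.
\item For an ordering $o=(i_1,\dots,i_p)$ of $\{1,\dots,p\}$, let $\sS_o$ be the set of points at which each $I=\sB_{i_1}\cup\dots\cup\sB_{i_j}$ is closed and satisfies $\dim(W_x\cap H_{x,I})\geq\frac12\dim H_{x,I}$ for all $x$.
\end{itemize}
For $p=2$, the sets $\sS_{12}$ and $\sS_{21}$ are products of Schubert varieties and an affine space, so they are irreducible.

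\begin{lemma}\label{L:present}
Let $E\in\U$ and let $n$ be sufficiently large.
\begin{enumerate}[(i)]
\item There is $y\in\sU$ such that $E$ and the general $E(y,\xi)$ belong to one irreducible family in $\U$.
\item Let $p=2$, and let $F\subset E$ be saturated with $\rk F=m_1$ and $\chi(F)\geq\chi_1$. There is $y\in\sS_{12}\cap\sU$ such that $F\subset E$ and the general $F_{\sB_1}\subset E(y,\xi)$ belong to one irreducible flat family of pairs whose ambient sheaves lie in $\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (ii). Choose a bundle $G$ on $C$ that agrees with $E$ outside $\Sigma$. Let $G_1$ be the subbundle induced by $F$, and $G_2=G/G_1$. For $x\in\Sigma$, let $e_{x,1}$ be the index of the lattice $F_x$ relative to $(\nu_*G_1)_x$, and $e_{x,2}$ that of $(E/F)_x$ relative to $(\nu_*G_2)_x$. Thus $\chi(F)=\chi(G_1)+\sum_xe_{x,1}$, and similarly for $E/F$.

For a block $(v,i)$ and $x\in\Sigma\cap X_v$, a modification of $G$ at a point of $C_v$ over $x$ adds any prescribed integer to $\chi(G_i|_{C_v})$ and subtracts it from $e_{x,i}$, leaving the other numbers unchanged. Pick $x_0\in\Sigma$ in the supports of both $m_1$ and $m_2$. Since these supports are connected, we can arrange that $\chi(G_i|_{C_v})=c_{(v,i)}$ for all blocks, that $e_{x,i}=0$ for $x\neq x_0$, and that $e_{x_0,1}=-e_{x_0,2}=\chi(F)-\chi_1$.

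For large $n$ and a framing compatible with $G_1$, we then have $E=E(G,W)$ with $y=(W,\alpha)\in\sS_{12}$. Here $\alpha$ is $1$ on the arrows from $\sB_2$ to $\sB_1$ and $0$ on the others. The stack of framed pairs $G_1\subset G$ with the given ranks and degrees is irreducible, and $\Xi$ dominates it by \eqref{E:versal}. Its open part where $E(G,W)\in\U$ gives the required family.

Part (i) is the same argument without $G_1$, with all arrows equal to $1$.
\end{proof}

\subsection{Limits of torus orbits}
Compactify $\AA$ to a product of projective lines, and embed the resulting compactification $\ov\sS$ of $\sS$ equivariantly in a projective space. For a point $y$, let $\Pi(y)$ be the convex hull of the weights of its nonzero coordinates.

For $y\in\ov\sS(K)$, let $Z(y)$ be the flat limit of $\ov{Ty}$. For $f\in\QQ^\sB$, let $y_f$ be the special point of $t^fy$, computed over a finite extension of $R$. Adding a constant to $f$ does not change $y_f$. Explicitly, $y_f$ retains the leading terms of those coordinates $y_a$, of weight $a$, for which $\operatorname{val}(y_a)+\langle f,a\rangle$ is minimal. We recall the standard description of $Z(y)$; see \cite{KSZ}.

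\begin{fact}\label{F:toric}
As a set, $Z(y)$ is the union of the orbits $Ty_f$. The map $\Pi$ is a bijection from these orbits to the cells of a polyhedral subdivision of $\Pi(y)$, under which the closure relation is the face relation. The cells contained in a face $\Pi(y')$ of $\Pi(y)$, with $y'\in\ov{Ty}$, are those of $Z(y')$. The orbit $Ty_f$ is constant on the open cells of a finite rational polyhedral decomposition of $\RR^\sB$, and for small $\epsilon\in\QQ^\sB$ the point $y_{f+\epsilon}$ is the limit of $y_f$ under the one-parameter subgroup $\epsilon$.
\end{fact}

\begin{remark}\label{R:path}
Suppose that $\{f:y_f\in\sU\}$ is closed under coordinatewise minimum. Then $Z(y)\cap\sU$ is connected or empty. Indeed, $c\mapsto\min(f,f'+c)$ is a piecewise linear path from $f'$ to $f$ modulo constants.
\end{remark}

\begin{lemma}\label{L:mono}
Let $y\in\sS(R)$, and let $f$ be such that $y_f=(W_f,\alpha_f)$ lies in $\sS$. Let $I\subset\sB$ satisfy $f_b<f_{b'}$ for all $b\in I$ and $b'\notin I$. Then $I$ is closed at $y_f$, and $\dim(W_{f,x}\cap H_{x,I})\geq\dim\pr_I(W_{0,x})$ for every $x\in\Sigma$.
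\end{lemma}

\begin{proof}
The arrows leaving $I$ are multiplied by positive powers of $t$. Next, choose a subspace of $W_{0,x}$ that maps isomorphically onto $\pr_I(W_{0,x})$, and lift it to a subspace $W'$ of the generic fiber. Every nonzero vector of $t^fW'$ has strictly smaller valuation in $H_I$ than in the remaining blocks. So the limit of $t^fW'$ lies in $H_I$.
\end{proof}

\subsection{Completeness}
The next lemma adapts the argument showing that $\operatorname{Ext}^1(Q,E/Q)$ vanishes for subobjects $Q$ of a general object $E$; compare \cite{Sch}.

\begin{lemma}\label{L:generic}
Let $r\geq2$, let $\Bbbk$ be uncountable, and let $y\in\sS^N(\Bbbk)$. Let $\xi$ be the generic point of $\Xi_\Bbbk$ with values in $\Bbbk'=\ov{\Bbbk(\Xi)}$, and put $E=E(y,\xi)$. Let $Q\subset E$ be a subsheaf and $A$ a torsion-free quotient of $E/Q$. Suppose that, at some $\eta_v$, an element of $\p$ induces a nonzero map $Q\to A$. Then $\Hom(Q,A(z-z'))\neq0$ for some smooth points $z,z'$ of $X_{\Bbbk'}$ on the component $X_v$.
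\end{lemma}

\begin{proof}
We may assume that $Q$ is saturated. Let $\mathcal I\subset\cHom(Q,E/Q)$ be the subsheaf of maps that are induced by $\p$ at all generic points.

\underline{Claim:} $H^1(\mathcal I)=0$.

The sheaf $\nu_*\p(-2nD)$ acts on $E$ and maps to $\mathcal I$ with finite cokernel. So it suffices to show that every class $\beta\in H^1(\p(-2nD))$ maps to zero in $H^1(\mathcal I)$. By \eqref{E:versal}, and because the characteristic is zero, $\beta$ is the Kodaira--Spencer class of a derivation $\partial$ of $\Bbbk'/\Bbbk$.

Pull back $Q\subset E$ along $1+\varepsilon\partial:\Bbbk'\to\Bbbk'[\varepsilon]$. Since $y$ is defined over $\Bbbk$, the pull-back of $E$ is obtained from trivial deformations on an open cover by regluing with $1+\varepsilon\beta_{ij}$, where $(\beta_{ij})$ is a cocycle for $\beta$. The pull-back of $Q$ is then given by local sections $\sigma_i$ of $\cHom(Q,E/Q)$ whose differences are the images of the $\beta_{ij}$. It remains to see that $\sigma_i$ lies in $\mathcal I$.

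A subspace of a direct sum of at most three vector spaces, with its projections to the summands, is a representation of a quiver of type $D_4$. By Gabriel's theorem \cite{Gab}, such a quiver has finitely many representations of each dimension vector. Since $p\leq 3$, the structure group of our bundle therefore has finitely many orbits on each Grassmannian of $k^r$. At each generic point of $X$, the subspace $Q$ lies in one of these orbits. The orbit is defined over $k$, so the pull-back of $Q$ lies in it too. Thus $\sigma_i$ is generically tangent to the orbit, which means that it is induced by $\p$. This proves the Claim.

The image $\mathcal J$ of $\mathcal I$ in $\cHom(Q,A)$ is torsion-free, has $H^1(\mathcal J)=0$, and has rank $\rho>0$ on $X_v$. Let $X_v^\circ$ be the set of smooth points of $X$ on $X_v$, and suppose that $H^0(\mathcal J(z-z'))=0$ for all $z,z'\in X_v^\circ$. Then $\chi(\mathcal J)=0$, so $H^0(\mathcal J(z))$ has dimension $\rho$, and it maps isomorphically to every fiber of $\mathcal J(z)$ over $X_v^\circ$. Hence $(\det\mathcal J)(\rho z)$ is trivial on $X_v^\circ$ for all $z$. It follows that all classes $\rho(z-z')$ lie in the countable subgroup of $\operatorname{Pic}(C_v)$ generated by the points of $C_v\setminus X_v^\circ$. This is impossible, because $C_v$ has positive genus and $\Bbbk'$ is uncountable.
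\end{proof}

\begin{proposition}\label{P:complete}
Let $y=(W,\alpha)\in\sU(K)$, and suppose that $\tau(\alpha)$ has entries in $R$. Then $Z(y)\cap\sU$ is nonempty and connected.
\end{proposition}

\begin{proof}
We may assume that $\Bbbk$ is uncountable and, after translating by $T(K)$, that $\alpha\in\AA(R)$. Take $\xi$ and $\Bbbk'$ as in Lemma~\ref{L:generic}, and work over $\Bbbk'[[t]]$. The sheaf $E(y,\xi)$ lies in $\U$. After a finite extension, whose uniformizer we again call $t$, it has a $\U$-model.

Let $\Omega$ be the set of $f\in\ZZ^\sB$ with $\operatorname{val}(\alpha_{bb'})+f_b-f_{b'}\geq0$ for all blocks $b,b'$ over the same component. For $f\in\Omega$, the point $t^fy$ extends to $\sS^N(R)$. It defines a model $\E_f$ of $E(y,\xi)$ with reduction $E_f=E(y_f,\xi)$, whose stalk at $\eta_v$ is $\bigoplus_bt^{-f_b}G_b$. We have $\E_f\cap\E_{f'}=\E_{\min(f,f')}$, and this remains true after further extensions. So connectedness follows from Lemma~\ref{L:adm}(ii) and Remark~\ref{R:path}.

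It remains to show that some $\E_f$ is a $\U$-model. For $r=1$, every model with torsion-free reduction is an $\E_f$. Let $r\geq2$. Over the local ring of the total space at $\eta_v$, consider the algebra
$$\Lambda_v=\bigoplus_{b,b'}\alpha_{bb'}\Hom(G_{b'},G_b).$$
The $\Lambda_v$-stable lattices are exactly the stalks of the $\E_f$. The image of $\Lambda_v$ in the endomorphisms of $(E_f)_{\eta_v}$ is the generic fiber of the adjoint bundle $\p$ for the point $y_f$.

Choose $f\in\Omega$ and a $\U$-model $\E'$ with
$$t^d\E_f\subset\E'\subset\E_f$$
and $d\geq0$ minimal. For these $f$ and $d$, choose $\E'$ minimal; this is possible since $\E'$ is determined by its stalks at the $\eta_v$. Suppose that $d>0$, and let $E'$ be the reduction of $\E'$. Let $Q$ be the image of $E'\to E_f$, and $A$ the image of $t^d:E_f\to E'$. Both composites of these two maps vanish. So $A$ is a torsion-free quotient of $E_f/Q$, and also a subsheaf of $\ker(E'\to Q)$.

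If $\p$ induced the zero map $Q\to A$ at every $\eta_v$, we would have $t^d\Lambda_v\E'_{\eta_v}\subset t\E'_{\eta_v}$. The lattices $\Lambda_v\E'_{\eta_v}$ are the stalks of some $\E_{f'}$, and then $t^{d-1}\E_{f'}\subset\E'\subset\E_{f'}$. This contradicts the choice of $d$.

Lemma~\ref{L:generic} therefore gives a nonzero map $\phi:Q\to A(z-z')$. By Proposition~\ref{P:twist}, the subsheaf $F=\ker(E'\to\operatorname{Im}\phi)$ is admissible, and $A\subset F\subsetneq E'$. The preimage $\E''\subsetneq\E'$ of $F$ is a $\U$-model, because its reduction is an extension of $F$ by $E'/F$. It contains $t^d\E_f$, which contradicts the choice of $\E'$. Hence $d=0$.
\end{proof}

\subsection{Conservation of number}
Let $S\subset\sS$ be an irreducible closed $T\times N$-invariant subset. Over a dense open subset $S^\circ$ the orbit closures $\ov{Ty}$ form a flat family. Let $\cH_S$ be the closure of the image of $S^\circ$ under $y=(W,\alpha)\mapsto(\ov{Ty},\tau(\alpha))$, in the product of the Hilbert scheme of $\ov\sS$ with the target of $\tau$. It is irreducible and projective over an affine space, and $N$ acts along the fibers. We denote a point of $\cH_S$ by the corresponding subscheme $Z$. Every geometric point is of the form $Z(y)$ with $y\in S^\circ(K)$, so Fact~\ref{F:toric} applies to it.

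If $Z$ is $N$-fixed, then $N$ preserves each of the finitely many $T$-orbits in $Z$. It acts on each through a homomorphism to a torus, hence trivially. So $Z\cap\sS\subset S^N$.

By Borel's fixed point theorem, the closure of the $N$-orbit of any $Z\in\cH_S$ contains a fixed point $Z'$, which we call an \emph{$N$-limit} of $Z$. It contains the $N$-fixed points of $Z$. Moreover, any closed $N$-stable subset of $\sS$ that contains $Z\cap\sS$ also contains $Z'\cap\sS$.

\begin{fact}[Horrocks \cite{Hor}]\label{F:Hor}
The fixed locus of a connected unipotent group acting on a connected projective $k$-scheme is connected.
\end{fact}

\begin{proposition}\label{P:conserve}
Let $\sU'$ be a nonempty open and closed subset of $S\cap\sU$. The number of connected components of $Z\cap\sU'$ is positive and is the same for all $Z\in\cH_S^N$.
\end{proposition}

\begin{proof}
Consider the Stein factorization of the map from $\cH_S$ to the affine space. By Borel's theorem and Fact~\ref{F:Hor}, $\cH_S^N$ maps properly onto its connected middle term, with connected fibers. So $\cH_S^N$ is connected. To prove constancy it thus suffices to compare the geometric generic fiber $Z_\eta$ and the special fiber $Z_0$ of a family given by $\Spec R\to\cH_S^N$.

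After a finite extension, the orbits in $Z_\eta$ have representatives $y_1,\dots,y_l$ defined over $K$. By flatness $Z_0=\bigcup Z(y_j)$. If $y_j\notin\sU'$, then neither $\ov{Ty_j}$ nor $Z(y_j)$ meets $\sU'$, since $\sU'$ is open in $S^N$. If $y_j\in\sU'$, then $\ov{Ty_j}\cap\sU'$ is irreducible, and $Z(y_j)\cap\sU'=Z(y_j)\cap\sU$ is nonempty and connected by Proposition~\ref{P:complete}.

By Fact~\ref{F:toric}, two polytopes $\Pi(y_i)$ and $\Pi(y_j)$ are disjoint or meet in a common face $\Pi(y_h)$. In the first case both $\ov{Ty_i}\cap\ov{Ty_j}$ and $Z(y_i)\cap Z(y_j)$ are empty. In the second they equal $\ov{Ty_h}$ and $Z(y_h)$. Hence $Z_\eta\cap\sU'$ and $Z_0\cap\sU'$ are covered by connected closed sets with the same index set and the same pairwise incidences. They have the same number of components.

Finally, take $y\in S(R)$ with special point in $\sU'$ and generic point in $S^\circ$. An $N$-limit of $Z(y)$ contains that special point, so the number is positive.
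\end{proof}

\section{Smoothable compactified moduli stacks}\label{Sec:class}

We now construct two points of $\cH_\sS^N$. We use freely that, $\sS$ being smooth and irreducible, any jet in $\sS$ extends to an arc with generic point in $\sS^\circ$. In this section $R=k[[t]]$ unless stated otherwise.

\subsection{The limit given by a smoothing}

\begin{proposition}\label{P:one}
Suppose that $\U$ satisfies condition (3) of Theorem~\ref{ThmA}. For sufficiently large $n$, the set $Z\cap\sU$ is connected for all $Z\in\cH_\sS^N$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:present}(i) and Proposition~\ref{P:conserve}, it suffices to find one $Z$ for which $Z\cap\sU$ is connected or empty. The surface $\X$ and its base changes to finite extensions of $R$ are normal. For $f\in\QQ^V$, let $\L_f$ be the sheaf, on such a base change, of functions $h$ on the generic fiber with $t^{f_v}h$ regular at each $\eta_v$. Its reduction $L_f$ is torsion-free, and $h\mapsto(t^{f_v}h|_{X_v})_v$ identifies it with a fractional ideal on $X$ which is trivial outside $\Sigma$. For $\emptyset\neq I\subsetneq V$, let $(L_f)_I$ be its torsion-free quotient supported on $X_I=\bigcup_{v\in I}X_v$.

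\underline{Step I:} $\chi\big((L_{-j1_I})_I\big)\to\infty$ as $j\to\infty$.

Write $\L^j=\L_{-j1_I}$. The sheaf in question is $\L^j/\L^{j+1}$, and multiplication by $t$ embeds it in $\L^{j+1}/\L^{j+2}$ with finite cokernel. If the Euler characteristics were bounded, these maps would be isomorphisms for $j\geq j_0$. Then $\L^{j_0}/\L^{j_0+l}$ would be flat over $R/t^l$ for all $l$. By Grothendieck's existence theorem, $\L^{j_0}$ would have an $R$-flat quotient whose special fiber has support $X_I$. This is impossible, as $\X$ is irreducible.

\underline{Step II:} the arc.

Choose an invertible rational function $u$ on $X$ such that $u\O_{X,x}$ has index zero relative to $(\nu_*\O_C)_x$ for each $x\in\Sigma$. Fix a large integer $j$, to be specified independently of $n$, and put $e=j|V|+1$ and $R_e=R/t^e$.

Since $X\setminus\Sigma$ is smooth and affine, the deformation $\X_e=\X\otimes R_e$ is trivial over it. Fix a trivialization. Then $\O_{\X_e}$ and $\nu_*\O_C\otimes R_e$ are subrings of the same sheaf of rational functions, and they agree outside $\Sigma$. The ring they generate equals $\nu_*\O_C$ modulo nilpotents, so it is finite over both. Its conductors into the two subrings define subschemes supported over $\Sigma$. Therefore, near $\Sigma$ and for all large $n$,
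$$\nu_*\O_C(-nD)\otimes R_e\subset u\O_{\X_e}\subset\nu_*\O_C(nD)\otimes R_e.$$
The second inclusion remains injective modulo $t$, so its cokernel is flat. Thus $(u\O_{\X_e})^{\oplus r}$ defines an $R_e$-point of $\sY$. Extend it to $y\in\sS(R)$, with generic point in $\sS^\circ$ and with all arrows congruent to $1$ modulo $t$.

Now $y_f\in\sS$ if and only if $f$ is constant on the blocks over each $v$, so we regard $f$ as an element of $\QQ^V$. Call $f$ \emph{near} if $\max f-\min f<e$. In that case we may assume $-e<f_v\leq0$. Both $W_f$ and $L_f$ are then obtained by taking the elements divisible by $t^{-f_v}$ on each component, dividing, and reducing. This depends only on the data modulo $t^e$. Hence $W_f$ is the submodule defined by $(uL_f)^{\oplus r}$. So $y_f\in\sS^N$ and
\begin{equation}\label{E:near}
E(y_f,\xi)\cong E_\xi\otimes L_f,\qquad\text{where } E_\xi:=E(y_0,\xi).
\end{equation}
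Here $E_\xi$ is a vector bundle whose multidegree depends only on the $c_b$ and on $u$.

\underline{Step III:} conclusion.

If $f$ is not near, there is a gap larger than $j$ among its values. Let $I$ be the set of components below the gap. Apply Lemma~\ref{L:mono} to $t^{-j1_I}y$ and $f+j1_I$. It shows that $I$ is closed at $y_f$ and that
$$\chi_I(W_f)\geq\chi\big(E_\xi\otimes(L_{-j1_I})_I\big).$$
By Step I, we can choose $j$ so that the right side exceeds $\kappa$ for every $I$. Then $y_f\in\sF$. Thus $Z(y)\cap\sS$ lies in the union of $\sF$ and the $N$-fixed part of $Z(y)$. Consequently an $N$-limit $Z$ of $Z(y)$ satisfies $Z\cap\sU=Z(y)\cap\sU$.

Suppose that $y_f,y_{f'}\in\sU$. Then $f$ and $f'$ are near, and so is $\min(f,f')$. Take $\xi$ general and lift $E_\xi$ to a vector bundle $\E$ on $\X$. By \eqref{E:near}, $\E\otimes\L_f$ and $\E\otimes\L_{f'}$ are $\U$-models of the same bundle. By Lemma~\ref{L:adm}(ii), so is their intersection $\E\otimes\L_{\min(f,f')}$. Hence $y_{\min(f,f')}\in\sU$, and we conclude by Remark~\ref{R:path}.
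\end{proof}

\subsection{The limit given by a direct sum}
Let $W^0=\bigoplus_{x,i}W^0_{x,i}$, where $W^0_{x,i}\subset H_{x,\sB_i}$ is a general subspace of half dimension.

\begin{lemma}\label{L:split}
Let $n>\kappa+\sum_b|c_b|$, and let $y\in\sS(R)$ have special point $(W^0,0)$. Then $Z(y)\cap\sS\subset\sF\cup\bigcup_o\sS_o$.
\end{lemma}

\begin{proof}
By generality, for every $I\subset\sB$ we have
\begin{equation}\label{E:gen}
\dim\pr_I(W^0_{x,i})-\tfrac12\dim H_{x,\sB_i\cap I}=\tfrac12\min\big(\dim H_{x,\sB_i\cap I},\ \dim H_{x,\sB_i\setminus I}\big).
\end{equation}
Let $y_f\in\sS$. If $f$ is not constant on some $\sB_i$, choose a set $I=\{b:f_b\leq c\}$ that contains some but not all of $\sB_i$. Since $m_i$ is connected, \eqref{E:gen} is at least $n$ for some $x$. Lemma~\ref{L:mono} and \eqref{E:chiI} then give $y_f\in\sF$.

Suppose that $f$ is constant on each $\sB_i$. Choose a small $\epsilon$, also constant on each $\sB_i$, such that $f-\epsilon$ takes $p$ distinct values. We have $y_\epsilon=(W^0,0)$ by Fact~\ref{F:toric}. Lemma~\ref{L:mono}, applied to $t^\epsilon y$ and $f-\epsilon$, gives $y_f\in\sS_o$ for the ordering $o$ by increasing values of $f-\epsilon$.
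\end{proof}

\begin{corollary}\label{C:filt}
Let $\bv$ be a sum of $p\leq3$ connected classes $(m_i,\chi_i)$. After reordering them, there exist $E\in\U$ and subsheaves $F_1\subset\dots\subset F_p=E$ with $\rk F_j=\sum_{i\leq j}m_i$ and $\chi(F_j)\geq\sum_{i\leq j}\chi_i$.
\end{corollary}

\begin{proof}
For large $n$ we have $\sU\neq\emptyset$ by Lemma~\ref{L:present}(i). Take $y$ as in Lemma~\ref{L:split}, with generic point in $\sS^\circ$. An $N$-limit of $Z(y)$ meets $\sU$ by Proposition~\ref{P:conserve}. So $\sU$ meets some $\sS_o$, and \eqref{E:chiI} gives the filtration.
\end{proof}

\begin{proposition}\label{P:key}
Suppose that $\U$ satisfies condition (3) of Theorem~\ref{ThmA}. Let $E,E'\in\U$, let $F$ be a subsheaf of $E$, and let $Q$ be a quotient of $E'$, with $\rk F=\rk Q\in\BCon_r(X)$. Then $\chi(F)\leq\chi(Q)$, and if equality holds then $F$ is admissible.
\end{proposition}

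\begin{proof}
Assume $\chi(F)\geq\chi(Q)$. We must show that equality holds and that $F$ is admissible. For this we may take $F$ saturated and $Q$ torsion-free. We use the construction of \S\ref{Sub:param} with $p=2$, with $w_1$ the class of $Q$, and with $n$ large. By Lemma~\ref{L:present}(ii), the pair $F\subset E$ gives a point of $\sS_{12}\cap\sU$, and the kernel of $E'\to Q$ gives a point of $\sS_{21}\cap\sU$.

Let $\sU_{\rm ad}\subset\sS_{12}\cap\sU$ be the set of points $y$ for which $F_{\sB_1}\subset E(y,\xi)$, with $\xi$ general, is admissible and has Euler characteristic $\chi_1$. By Lemmas~\ref{L:present}(ii) and~\ref{L:adm}(i), it suffices to prove that $\sU':=(\sS_{12}\cap\sU)\setminus\sU_{\rm ad}$ is empty.

We first check that $\sU_{\rm ad}$ is open and closed in $\sS_{12}\cap\sU$. Consider the same condition on the pairs $(y,\xi)\in\sS_{12}^N\times\Xi$ with $E(y,\xi)\in\U$. It is open, because the equality $\chi(F_{\sB_1})=\chi_1$ holds on an open set, over which $E(y,\xi)/F_{\sB_1}$ is flat. It is stable under specialization, because the flat limit of an admissible $F_{\sB_1}$ is admissible, hence saturated, hence equal to $F_{\sB_1}$. The set of these pairs maps onto $\sS_{12}\cap\sU$ by an open map with irreducible fibers, which proves the assertion.

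At a point of $\sS_{12}\cap\sS_{21}\cap\sU$, the sheaf is the direct sum of $F_{\sB_1}$ and $F_{\sB_2}$, of classes $w_1$ and $w_2$. So $\sU'\cap\sS_{21}=\emptyset$.

Take a general $W^0$, a general $\phi\in\bigoplus_x\operatorname{End}(H_x)$ and a general $\alpha\in\AA$. Let $y\in\sS(R)$ be congruent to $((1+t\phi)W^0,t\alpha)$ modulo $t^2$, with generic point in $\sS^\circ$. For $f=1_{\sB_2}$, we have $W_f=(1+\phi_{12})W^0$, where $\phi_{12}:H_{\sB_2}\to H_{\sB_1}$ is a component of $\phi$, and $\alpha_f$ retains the arrows of $\alpha$ from $\sB_2$ to $\sB_1$. So $y_f$ is a general point of $\sS_{12}$. Likewise $f=1_{\sB_1}$ gives a general point of $\sS_{21}$. Thus $Z(y)$ contains a member of $\cH_{\sS_{12}}$ and a member of $\cH_{\sS_{21}}$. Taking an $N$-limit of the three subschemes simultaneously, we get
$$Z\in\cH_\sS^N,\qquad Z_{12}\in\cH_{\sS_{12}}^N,\qquad Z_{21}\in\cH_{\sS_{21}}^N,\qquad Z_{12}\cup Z_{21}\subset Z.$$

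By Lemma~\ref{L:split}, $Z\cap\sU$ is the disjoint union of its closed subsets $Z\cap\sU'$ and $Z\cap(\sU_{\rm ad}\cup(\sS_{21}\cap\sU))$. The second is nonempty, by Proposition~\ref{P:conserve} applied to $Z_{21}$. Since $Z\cap\sU$ is connected by Proposition~\ref{P:one}, the first is empty. Proposition~\ref{P:conserve} applied to $Z_{12}$ now gives $\sU'=\emptyset$.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
By Theorem~\ref{T:exist}, every $\U_X(\s)$ is a compactified moduli stack satisfying (2). Clearly (2) implies (3). Assume (3), and for $m\in\BCon_r(X)$ define
$$\s_m:=\min\{\chi(Q):\ Q\text{ is a quotient of multirank $m$ of a member of }\U\}.$$

\underline{Step I:} $\s$ satisfies (V1).

The largest Euler characteristic of a subsheaf of multirank $m$ of a member of $\U$ is $\chi-\s_{m^\co}$. So Proposition~\ref{P:key} gives $\s_m+\s_{m^\co}\geq\chi$. Apply Corollary~\ref{C:filt} to $w=(m,\s_m-1)$ and $\bv-w$. By the definition of $\s_m$, the class $w$ cannot come last. Hence $\chi-\s_{m^\co}\geq\s_m-1$.

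We may now speak of signs of biconnected classes. A subsheaf of a member of $\U$ is never positive, and a quotient is never negative. A null subsheaf is admissible, by Proposition~\ref{P:key}. Raising the Euler characteristic of a class that is not negative makes it positive.

\underline{Step II:} $\s$ satisfies (V2).

Let $\bv=w_1+w_2+w_3$ with $w_i$ biconnected, and take $F_1\subset F_2\subset E$ as in Corollary~\ref{C:filt}. Then $w_1$ is not positive and $w_3$ is not negative. If neither is null, the decomposition is balanced.

Suppose that $w_1$ is null; the case of $w_3$ is symmetric. Then $F_1$ has class $w_1$, and $E_1=F_1\oplus E/F_1$ lies in $\U$. It contains $F_2/F_1$, whose Euler characteristic is at least $\chi_2$, so $w_2$ is not positive. If $w_2$ or $w_3$ is null, then $F_2/F_1$ has class $w_2$, and $F_2/F_1$ or $F_1\oplus F_2/F_1$ is admissible in $E_1$. In that case $F_1\oplus F_2/F_1\oplus E/F_2\in\U$, so all three classes are null. Otherwise $w_2$ is negative and $w_3$ is positive. The decomposition is always balanced, and Lemma~\ref{L:balanced} gives (V2).

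\underline{Step III:} $\U$ is open and closed in $\U_X(\s)$.

The inclusion $\U\subset\U_X(\s)$ holds by definition. We claim that a filtration of $E\in\U$ with $\s$-semistable graded sheaf is admissible. Refining the filtration and splitting off one piece at a time, we reduce to a single connected subsheaf $F\subset E$ with $F\oplus E/F$ semistable. Each component of $E/F$ is biconnected, and it is null because it is a direct summand of a semistable sheaf. By Step I these components can be split off from $E$ one after another without leaving $\U$. This proves the claim.

Now let $\E$ be a family in $\U_X(\s)$, over any $R=\Bbbk[[t]]$, with generic fiber in $\U$. After a finite extension, the generic fiber has a $\U$-model $\E'$. The sheaf $\gr(\E',\E)$ is semistable by (S), so it lies in $\U$ by the claim. It is also a graded sheaf of $\E/t\E$. Hence $\E/t\E\in\U$.

\underline{Step IV:} $\U=\U_X(\s)$.

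It suffices to show that $\U_X(\s)$ is connected. Apply the construction of \S\ref{Sub:param} to $\U_X(\s)$, with $p=1$ and $n$ large. By Lemma~\ref{L:present}(i), a decomposition of $\U_X(\s)$ into two nonempty open substacks would decompose the set $\sU$ into two nonempty open subsets. By Proposition~\ref{P:conserve} both would meet every $Z\in\cH_\sS^N$, contradicting Proposition~\ref{P:one}.

\underline{Step V:} uniqueness.

Suppose $\U=\U_X(\s')$. Then $\s'\leq\s$. If $\s'_m<\s_m$, then (V1) forces $\s'_{m^\co}=\s_{m^\co}$ and $\s'_m+\s'_{m^\co}=\chi$. Some $E\in\U$ has a quotient of class $(m^\co,\s_{m^\co})$. Its kernel $F$ has class $(m,\s'_m)$, which is null for $\s'$. By Corollary~\ref{C:ss}(ii), $F\oplus E/F\in\U$. So $\s_m\leq\s'_m$, a contradiction.
\end{proof}

\section{Examples}\label{Sec:ex}

In this section $\operatorname{char}k=0$.

\subsection{Curves with two components}
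In rank one, all V-stability conditions on a curve with two components are classical. This fails in rank three. Take $\chi=2$ and $\psi=(\frac13,\frac13)$. Let $\s$ agree with $\s(\psi)$, except that $\s_{(3,0)}=\s_{(1,2)}=2$ instead of $1$.

Then (V1) holds, and the only classes whose sign changes are those that are null for $\s(\psi)$. These have total rank $3$, so no decomposition of $\bv$ into three classes consists of them alone. Hence $\s$ is a V-stability condition by Lemma~\ref{L:balanced}. If $\s=\s(\psi')$, then $3\psi'_1>1$ and $\psi'_1+2\psi'_2>1$, which contradicts $\psi'_1+\psi'_2=\frac23$. By Theorem~\ref{ThmA}, two smooth curves of positive genus meeting at one node carry a smoothable compactified moduli stack of rank three that comes from no polarization.

\subsection{A curve with rational components}
We construct a wall whose strictly semistable locus is disconnected, and cross it over only one part of that locus.

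\begin{proof}[Proof of Theorem~\ref{ThmB}]
Let $X$ be the stable curve with components $P,P'\cong\PP^1$ and smooth components $Y_0,Y_1,Y_2,Y_3,Y_3'$ of genus $4$, with the following ten nodes: $P$ meets each of $Y_1,Y_2,Y_3$ once, $P'$ meets each of $Y_1,Y_2,Y_3'$ once, and $Y_0$ meets each of $Y_1,Y_2,Y_3,Y_3'$ once. Take $r=2$, $\chi=3$, and
$$\begin{array}{c|cccc}
&P,P'&Y_1,Y_2&Y_3,Y_3'&Y_0\\\hline
m&2&1&1&0\\
\psi&1/10&1/2&4/5&-13/10
\end{array}$$
Then $m$ is biconnected, $\psi\cdot m=3$ and $\psi\cdot m^\co=0$. Call a torsion-free sheaf $F$ \emph{stable} if $\chi(F)=\psi\cdot\rk F$ and $\chi(F')<\psi\cdot\rk F'$ for all $0\neq F'\subsetneq F$.

A torsion-free sheaf $F$ of multirank $m$ or $m^\co$ is the kernel of a map $\bigoplus_vF_v\to\bigoplus_xk$. Here $F_v$ is the torsion-free restriction to $X_v$, the point $x$ runs over the nodes at which $F$ has a free summand, and the map is nonzero on both branches at $x$. We say that $F$ is \emph{glued} at these nodes.

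\underline{Step I:} there are a stable sheaf $Q$ of class $(m^\co,0)$ and stable sheaves $F^1,F^2$ of class $(m,3)$ with $\chi(F^j_{Y_1})=j$.

Let $F$ be glued at all nodes of its support. At each of them, give a weight $\beta\in(0,1)$ to the branch of rank one and the weight $1-\beta$ to the branch of rank two. For a subbundle $L\subset F_v$, let $\chi'(L)$ be $\chi(L)$ minus the weights of those branches of $X_v$ at which $L\to k$ is nonzero. A saturated subsheaf $F'\subset F$ corresponds to subbundles $L_v\subset F_v$, and $\chi(F')\leq\sum\chi'(L_v)$. The inequality is strict if at some node exactly one of the two maps to $k$ is nonzero. So $F$ is stable provided that $\chi'(F_v)=\psi_v\rk F_v$ for all $v$, and $\chi'(L)<\psi_v$ for all line subbundles $L$ of those $F_v$ that have rank two.

For $Q$, take line bundles of Euler characteristic $1$ on $Y_1,Y_2,Y_3,Y_3'$, with weights $\frac12,\frac12,\frac15,\frac15$. On $Y_0$ take a general bundle of rank two and Euler characteristic $0$. Its line subbundles satisfy $2\chi(L)\leq1-g(Y_0)$ by \cite{LN}, so $\chi(L)\leq-2<\psi_{Y_0}$.

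For $F^j$, take $\O^{\oplus2}$ on $P$ and on $P'$, with three distinct kernels at the three nodes. On $Y_1,Y_2,Y_3,Y_3'$ take line bundles of Euler characteristics $j,3-j,1,1$. Give the branches of $Y_1$ and $Y_2$ the weights $\frac14$ and $\frac34$ if $j=1$, and $\frac34$ and $\frac14$ if $j=2$. Give $Y_3$ and $Y_3'$ the weight $\frac15$. The required equalities hold. A line subbundle of degree zero of $\O^{\oplus2}$ lies in at most one kernel, so every line subbundle has $\chi'(L)\leq0<\frac1{10}$.

Now perturb $\psi$ to a very general nearby point with the same values on $m$ and $m^\co$. The three sheaves remain stable. The only multiranks in the span of $m$ and $m^\co$ are $0,m,m^\co,\br$ and $\br/2$, and $\psi\cdot\br/2=\frac32$. So $\psi$ is integral only on the first four.

\underline{Step II:} $\chi(F_{Y_1})$ is locally constant in families of stable sheaves of class $(m,3)$.

We show that such a sheaf $F$, being indecomposable, is glued at all six nodes of its support. It is glued at $P\cap Y_3$, since otherwise $F_{Y_3}$ is a direct summand. Suppose that it is not glued at one of the other nodes of $P$. A bundle of rank two on $\PP^1$, with lines in at most two fibers, is a sum of two line bundles compatibly with those lines. So each gluing on $P$ involves only one summand of $F_P$. Then either one summand is not glued at all, or one is glued only to $Y_3$. In both cases $F$ is decomposable, a contradiction. The same applies to $P'$.

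Therefore $\sum_v\chi(F_v)=\chi(F)+6$. Each $\chi(F_v)$ can only drop under specialization, so each is locally constant.

\underline{Step III:} the stack.

Let $\s=\s(\psi)$ and $\s^+=\s(\psi^+)$, where $\psi^+$ is close to $\psi$ and $\psi^+\cdot m>3$. Fix a smoothing $\X$, and let $\pi:\U_\X(\s)\to M$ be the good moduli space given by Theorem~\ref{T:exist}.

The complement of $\U_\X(\s^+)$ in $\U_\X(\s)$ consists of the sheaves on $X$ that have a quotient $F$ of class $(m,3)$. Both $F$ and the kernel are stable, by the choice of $\psi$. Their direct sum is the unique closed point in its fiber of $\pi$. By Step II and properness of Quot schemes, the image of this complement in $M$ is the disjoint union of two closed sets $M_1$ and $M_2$, where $\chi(F_{Y_1})=1$ and $\chi(F_{Y_1})\neq1$ respectively. Put
$$\mathcal V:=\U_\X(\s^+)\cup\pi^{-1}(M\setminus M_1).$$
It equals $\U_\X(\s)$ over $M\setminus M_1$ and $\U_\X(\s^+)$ over $M\setminus M_2$. So it has a good moduli space proper over $M$, hence over $\Delta$. Its special fiber $\U$ does not depend on $\X$, so $\U$ is a smoothable compactified moduli stack. It contains $F^2\oplus Q$ but not $F^1\oplus Q$.

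There is a nonsplit extension $0\to F^1\to E\to Q\to0$, because $\mathcal Ext^1(Q,F^1)$ is nonzero at the node $P\cap Y_3$. A quotient of $E$ of class $(m,3)$ would split it, by stability. Hence $E\in\U_X(\s^+)\subset\U$.

Suppose that $\U=\U_X(\s')$. Since $F^2\oplus Q\in\U$, the class $(m,3)$ is null for $\s'$. Corollary~\ref{C:ss}(ii) applied to $F^1\subset E$ then gives $F^1\oplus Q\in\U$, a contradiction.
\end{proof}

\end{document}
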